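\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ul{\underline{u}}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Gursky--Streets equation]{A short proof of the $C^{1,1}$ estimates for the Gursky--Streets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Xu and Zhang solved the Dirichlet problem for the Gursky--Streets equation when $2k\le n$, with $C^{1,1}$ estimates that remain uniform as the equation degenerates. We give a short proof of their theorem. The concavity of the operator is read off from a Schur complement. The estimates then follow from one strict subsolution and one elementary inequality for the linearized operator. A single application of the maximum principle gives both the gradient estimate and the boundary estimate of second order, and the critical case $n=2k$ needs no separate treatment.
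\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold with $n\ge3$ and Schouten tensor $A$. The conformal metric $e^{-2u}g$ has Schouten tensor
\[
A_u=A+\nabla^2u-q(\nabla u),\qquad q(p):=\tfrac12|p|^2g-p\otimes p .
\]
For a symmetric matrix $r$, write $\sigma_k(r)$ for the $k$-th elementary symmetric function of its eigenvalues and $T_{k-1}(r)=(\p\sigma_k/\p r_{ij})$ for the Newton transformation. Put
\[
\Gamma_k^+=\{r:\sigma_1(r),\dots,\sigma_k(r)>0\},\qquad
\cC_k^+=\{u\in C^\infty(M):A_u\in\Gamma_k^+\}.
\]
For $u_0,u_1\in\cC_k^+$ we consider the following Dirichlet problem on $X=M\times[0,1]$:
\begin{equation}\label{GS}
\begin{gathered}
u_{tt}\,\sigma_k(A_u)-\langle T_{k-1}(A_u),\nabla u_t\otimes\nabla u_t\rangle=f,\\
u(\cdot,0)=u_0,\qquad u(\cdot,1)=u_1 .
\end{gathered}
\end{equation}

For $f=0$ and $n=2k=4$ this is the geodesic equation that Gursky and Streets \cite{GS} introduced to prove uniqueness for the $\sigma_2$-Yamabe problem. They obtained uniform $C^1$ estimates and boundary $C^2$ estimates for a regularization. He \cite{He} proved uniform $C^{1,1}$ estimates for $k=2$, $n\ge4$, and He, Xu and Zhang \cite{HXZ} reached the range $2k\le n$. Huang, Sui and Xie \cite{HSX} extended this work to modified Schouten tensors, taking the concavity of the operator from \cite{HXZ}. Our purpose is to give a simpler proof of the main result of \cite{HXZ}, which reads as follows.

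\begin{mainthm}\label{main}
Let $1\le k\le n/2$, let $u_0,u_1\in\cC_k^+$, and let $f\in C^\infty(X)$ be positive. Then \eqref{GS} has exactly one smooth solution with $u(\cdot,t)\in\cC_k^+$ for all $t$. It satisfies
\[
|u|+|u_t|\le C(C_2,\sup f),\qquad |\nabla u|+u_{tt}+|\nabla u_t|+|\nabla^2u|\le C_3 .
\]
\end{mainthm}

As in \cite{HXZ}, $C_2$ stands for a constant depending only on $(M,g)$, $u_0$ and $u_1$. A constant $C_3$ may also depend on an upper bound for
\begin{equation}\label{Kf}
\sup_X\Big\{f+f^{-1}\big(|\nabla f|+|f_t|+|f_{tt}|+|\Delta f|\big)\Big\},
\end{equation}
but not on $\inf f$.

To pass to the degenerate equation, write symmetric matrices of size $n+1$ in block form and set
\begin{gather*}
R=\begin{pmatrix}r_{00}&x^T\\x&r\end{pmatrix},\qquad
R_u=\begin{pmatrix}u_{tt}&\nabla u_t^T\\ \nabla u_t&A_u\end{pmatrix},\\
F_k(R)=r_{00}\sigma_k(r)-\langle T_{k-1}(r),x\otimes x\rangle,\qquad
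\cS=\{R:r\in\Gamma_k^+,\ F_k(R)>0\}.
\end{gather*}
The equation is then $F_k(R_u)=f$. We call $u\in C^{1,1}(X)$ \emph{admissible} if $R_u\in\overline{\cS}$ almost everywhere. This implies $A_u\in\overline{\Gamma_k^+}$ and $u_{tt}\ge0$. It is the condition used in the uniqueness proof of \cite{HXZ}, although the definition printed there is formally weaker; see Remark~\ref{class}.

\begin{mainthm}\label{main2}
Let $1\le k\le n/2$, $u_0,u_1\in\cC_k^+$ and $f=0$. There is exactly one admissible $u\in C^{1,1}(X)$ that has the boundary values $u_0,u_1$ and solves the equation in \eqref{GS} almost everywhere. It satisfies
\[
|u|+|u_t|+|\nabla u|+u_{tt}+|\nabla u_t|+|\nabla^2u|\le C_2 .
\]
\end{mainthm}

The proof differs from that of \cite{HXZ} in four places.
\begin{enumerate}
\item The concavity of $F_k^{1/(k+1)}$, obtained there from hyperbolic and interlacing polynomials, follows from the concavity of the Schur complement. The estimates then use neither the explicit coefficients of the linearized operator (except in the Appendix, where $k=1$) nor the Newton--Maclaurin inequalities.
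\item For a strict subsolution $\ul$ we prove the pointwise bound
\[
|\nabla(u-\ul)|\le C\,(u-\ul)\le C\,t(1-t).
\]
This replaces both the gradient estimate of \cite{HXZ} and the boundary estimate that \cite{HXZ} quotes from \cite{GS}.
\item The inequality behind this bound (Lemma~\ref{key}) has a free parameter. Choosing the parameter pointwise bounds $\Delta u$ for all $n\ge2k$ at once.
\item One comparison principle gives uniqueness in both theorems, with no smoothing of $C^{1,1}$ solutions.
\end{enumerate}

Several ingredients come from earlier work. The Schur complement argument in (1) was given by Jin \cite[Section~2]{Jin} for the Hermitian version of $\cS$ and a closely related operator. We adapt it to $F_k^{1/(k+1)}$ and claim no novelty for it. The rank-one identity \eqref{rankone} and exponential barriers are used in \cite{GS}. Lemma~\ref{qlemma} is observed in the uniqueness proof of \cite{HXZ}; here it also drives the estimates. Barriers of the form $u-\ul$ go back to Guan and Spruck \cite{GSp}, and Y.~Xu \cite{Xu} compares them globally with tangential derivatives for a geodesic equation on a flat torus. The test function $\Delta u+|\nabla u|^2$ is that of S.~Chen \cite{Chen}, and it is also part of the test function in \cite{HXZ}. What we add is the treatment of the estimates in (2) and (3).

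The step from $\Delta u$ to $\nabla^2u$ in \cite{HXZ} uses $\sigma_2(A_u)\ge0$, so it requires $k\ge2$. The Appendix supplies this step for $k=1$ and is needed for nothing else.

\section{Concavity}

Put $\Phi=F_k^{1/(k+1)}$ on $\overline{\cS}$ and $\Phi^{\alpha\beta}=\p\Phi/\p R_{\alpha\beta}$ on $\cS$. Greek indices run from $0$ to $n$, Latin indices run from $1$ to $n$, and repeated indices are summed.

\begin{thm}\label{concave}
Let $1\le k\le n$. Then $\cS$ is an open convex cone containing the positive definite matrices, and $F_k=0$ on $\p\cS$. On $\cS$ the function $\Phi$ is concave and $(\Phi^{\alpha\beta})$ is positive definite.
\end{thm}

We use the following classical facts \cite{Garding,CNS}. The set $\Gamma_k^+$ is the component of $\{\sigma_k>0\}$ containing the positive definite matrices, and it is a convex cone. On it, $\sigma_k^{1/k}$ is concave and $T_{k-1}$ is positive definite. In particular, adding a nonnegative matrix preserves $\Gamma_k^+$ and does not decrease $\sigma_k$.

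\begin{proof}
In an orthonormal basis whose first vector is parallel to $x$, subtracting $s\,x\otimes x$ changes one diagonal entry only. Since $\sigma_k$ is a sum of principal minors, it is affine in that entry, and so
\begin{equation}\label{rankone}
\sigma_k(r-s\,x\otimes x)=\sigma_k(r)-s\langle T_{k-1}(r),x\otimes x\rangle .
\end{equation}
For $r_{00}>0$ let $B(R)=r-r_{00}^{-1}x\otimes x$. Then $F_k(R)=r_{00}\,\sigma_k(B(R))$, and we claim that
\begin{equation}\label{schur}
\cS=\{R:r_{00}>0,\ B(R)\in\Gamma_k^+\}.
\end{equation}
If $R\in\cS$, then $r_{00}>0$ because $T_{k-1}(r)>0$. The affine function \eqref{rankone} is positive at $s=0$ and at $s=1/r_{00}$, hence in between, so $B(R)$ lies in the component $\Gamma_k^+$. The reverse inclusion follows from $r\ge B(R)$. By \eqref{schur}, $\cS$ is an open cone containing the positive definite matrices.

As a quadratic form, $B(R)$ is given by
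\[
B(R)(\xi,\xi)=\min_{\tau\in\R}R\big((\tau,\xi),(\tau,\xi)\big).
\]
Therefore $B(R+R')\ge B(R)+B(R')$. Thus $\cS$ is closed under addition, and $\sigma_k^{1/k}\circ B$ is superadditive on it. By H\"older's inequality, so is
\[
\Phi=r_{00}^{1/(k+1)}\big(\sigma_k^{1/k}\circ B\big)^{k/(k+1)} .
\]
Since $\Phi$ is homogeneous of degree one, it is concave.

For $\eta=(\tau,p)\ne0$, the derivative of $F_k=r_{00}\sigma_k(B)$ in the direction $\eta\otimes\eta$ is
\[
\tau^2\sigma_k(B)+r_{00}\langle T_{k-1}(B),y\otimes y\rangle>0,\qquad y=p-\tau x/r_{00}.
\]
So $(\Phi^{\alpha\beta})>0$. Finally, if $R\in\overline{\cS}$ and $F_k(R)>0$, then $r_{00}\sigma_k(r)>0$. Hence $r\in\Gamma_k^+$ and $R\in\cS$.
\end{proof}

Concavity and homogeneity give, for $R\in\cS$ and $R',R''\in\overline{\cS}$,
\begin{gather}
\Phi(R'+R'')\ge\Phi(R')+\Phi(R''),\label{super}\\
\Phi^{\alpha\beta}(R)R_{\alpha\beta}=\Phi(R),\qquad
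\Phi^{\alpha\beta}(R)R'_{\alpha\beta}\ge\Phi(R')\ge0 .\label{euler}
\end{gather}
We regard an $n\times n$ matrix as a matrix of size $n+1$ by adding a zero row and column with index $0$. The hypothesis $2k\le n$ enters only through the next lemma.

\begin{lemma}\label{qlemma}
If $2k\le n$, then $q(p)\in\overline{\Gamma_k^+}\subset\overline{\cS}$ for every $p\in\R^n$.
\end{lemma}

\begin{proof}
The eigenvalues of $q(p)$ are $\frac12|p|^2(-1,1,\dots,1)$, and
\[
\sigma_j(-1,1,\dots,1)=\binom{n-1}{j}-\binom{n-1}{j-1}\ge0\qquad(1\le j\le n/2).
\]
So $q(p)+\ep I_n\in\Gamma_k^+$ for all $\ep>0$. Also $\operatorname{diag}(\ep,r)\in\cS$ whenever $r\in\Gamma_k^+$.
\end{proof}

\section{Existence and uniqueness}

From now on $2k\le n$. Give $X$ the product metric, with connection $D$. The symbols $\nabla$ and $\Delta$ refer to $M$, and subscripts denote covariant derivatives in an orthonormal frame with $e_0=\p_t$. Then $R_u=D^2u+A-q(\nabla u)$. Because $q$ is quadratic,
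\begin{equation}\label{interp}
R_{(1-\theta)u+\theta v}=(1-\theta)R_u+\theta R_v+\theta(1-\theta)\,q(\nabla u-\nabla v).
\end{equation}

Until Section~\ref{final}, $u$ is a smooth solution of \eqref{GS} with $f>0$ and $A_u\in\Gamma_k^+$. That is,
\[
R_u\in\cS,\qquad \Phi(R_u)=h:=f^{1/(k+1)} .
\]
The letters $C$ and $c$ denote positive constants with the same dependence as $C_3$. By \eqref{Kf} we have $|\nabla h|+|h_{tt}|+|\Delta h|\le C$. Evaluate $\Phi^{\alpha\beta}$ at $R_u$, and put
\[
\cT=\sum_\alpha\Phi^{\alpha\alpha},\qquad \cG=\sum_i\Phi^{ii}\le\cT .
\]
By \eqref{euler}, $\cT\ge\Phi(I)\ge1$. The linearization of $u\mapsto\Phi(R_u)$ is
\[
L=\Phi^{\alpha\beta}D_\alpha D_\beta+b^iD_i,\qquad b^i=2\Phi^{ij}u_j-\cG u_i,\qquad |b|\le3\cG|\nabla u| .
\]
We let $L$ act on tensors by the same formula. For $\eta=(\tau,p)\in\R\times\R^n$ define
\[
P(\eta)=\Phi^{ij}q_{ij}(p),\qquad Q(\eta)=\Phi^{\alpha\beta}\eta_\alpha\eta_\beta .
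\]
Both forms are nonnegative, the first by Lemma~\ref{qlemma} and \eqref{euler}. The following inequality gives both the gradient estimate and the estimate of $\Delta u$.

\begin{lemma}\label{key}
For every $\eta=(\tau,p)$ and every $\ep\in[0,1]$,
\[
P(\eta)+Q(\eta)\ge\ep\Big(\tfrac14\cG|p|^2-\cT\tau^2\Big).
\]
\end{lemma}

\begin{proof}
The definition of $q$ and the Cauchy--Schwarz inequality give
\[
\tfrac12\cG|p|^2=P(\eta)+Q(0,p)\le P(\eta)+2Q(\eta)+2Q(\tau,0)\le2\big(P(\eta)+Q(\eta)+\cT\tau^2\big).
\]
This is the case $\ep=1$. The general case follows because $P+Q\ge0$.
\end{proof}

Next we differentiate the equation. For a vector $e$ we write $Du_e=D^2u(e,\cdot)$.

\begin{lemma}\label{diff}
We have
\begin{equation}\label{d1}
|L\nabla u|\le C(\cT+\cG|\nabla u|),\qquad Lu_{tt}\ge-C\cT .
\end{equation}
Moreover, for each unit vector $e$ tangent to $M$,
\begin{equation}\label{d2}
(L\nabla^2u)(e,e)\ge h_{ee}+2P(Du_e)-C\cT-C\cG\big(|\nabla u|^2+|\nabla u_t|^2+|\nabla^2u|\big).
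\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be either $\p_t$ or a unit vector tangent to $M$. Since $\Phi$ is invariant under orthogonal changes of frame on $M$, we may differentiate $\Phi(R_u)=h$ in a parallel frame along the geodesic with velocity $e$. Differentiating once and twice, and using concavity, we get
\begin{align*}
\Phi^{\alpha\beta}u_{\alpha\beta e}+b^iu_{ie}+\Phi^{ij}A_{ij,e}&=h_e,\\
\Phi^{\alpha\beta}u_{\alpha\beta ee}+b^iu_{iee}+\Phi^{ij}A_{ij,ee}&\ge h_{ee}+2P(Du_e).
\end{align*}
It remains to move the indices $e$ to the front. The derivative $\p_t$ commutes with all the others, so $e=\p_t$ gives $Lu_{tt}\ge h_{tt}\ge-C\cT$. For $e$ tangent to $M$, the only commutators that can be nonzero are
\begin{align*}
u_{ije}-u_{eij}&=O(|\nabla u|),& u_{iee}-u_{eei}&=O(|\nabla u|),\\
u_{ijee}-u_{eeij}&=O(|\nabla u|+|\nabla^2u|),& u_{0iee}-u_{ee0i}&=O(|\nabla u_t|).
\end{align*}
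Now use $|\Phi^{ij}|\le\cG$, the bound for $b$, and
\[
|\Phi^{0i}||\nabla u_t|\le\sqrt{\cT\cG}\,|\nabla u_t|\le\cT+\cG|\nabla u_t|^2 .\qedhere
\]
\end{proof}

\subsection{$C^0$ estimates}

Let
\begin{equation}\label{sub}
\ul=(1-t)u_0+tu_1-at(1-t),\qquad w=u-\ul .
\end{equation}
The tensors $A_{\ul}$ and $\nabla\ul_t$ do not depend on $a$, while $\ul_{tt}=2a$. By \eqref{interp} and Lemma~\ref{qlemma}, $A_{\ul}\in\Gamma_k^+$. Fix $\delta>0$ such that $A_{\ul}-\delta g\in\Gamma_k^+$ on $X$. Then fix $a=a(C_2,\sup f)>0$ so large that
\[
R_{\ul}-\delta I\in\cS,\qquad \Phi(R_{\ul}-\delta I)\ge\sup h .
\]

\begin{prop}\label{c0}
We have
\begin{equation}\label{barrier}
-Lw\ge\delta\cT+P(Dw),
\end{equation}
and
\begin{equation}\label{wbounds}
0\le w\le at(1-t),\qquad |w_t|\le2a .
\end{equation}
In particular $|u|+|u_t|\le C(C_2,\sup f)$.
\end{prop}

\begin{proof}
Expanding the quadratic term in $R_{\ul}=R_{u-w}$ gives the identity
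\[
\Phi^{\alpha\beta}(R_{\ul})_{\alpha\beta}=\Phi^{\alpha\beta}(R_u)_{\alpha\beta}-Lw-P(Dw).
\]
By \eqref{euler}, the left side is at least $\delta\cT+\sup h$, and the first term on the right equals $h$. This proves \eqref{barrier}.

Since $Lw<0$ and $w=0$ on $\p X$, we get $w\ge0$. Since $u_{tt}>0$, we have $u\le(1-t)u_0+tu_1$, which is the upper bound for $w$. Finally $u_t$ increases with $t$, and $w_t(\cdot,0)\ge0\ge w_t(\cdot,1)$. So $u_t$, like $\ul_t$, lies between $\ul_t(\cdot,0)=u_1-u_0-a$ and $\ul_t(\cdot,1)=u_1-u_0+a$.
\end{proof}

We record a consequence. For a smooth function $\psi$ on $X$ and a constant $K\ge0$,
\begin{equation}\label{mp}
L\psi\ge-K\cT\quad\Longrightarrow\quad\psi\le\max_{\p X}\psi+aK/\delta .
\end{equation}
Indeed $L(\psi-Kw/\delta)\ge0$ by \eqref{barrier}, and $0\le w\le a$.

\subsection{$C^1$ estimates}

\begin{prop}\label{c1}
We have $|\nabla w|\le C\,t(1-t)$. In particular $|\nabla u|\le C$.
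\end{prop}

\begin{proof}
Apply \eqref{barrier}, \eqref{wbounds} and Lemma~\ref{key} with $\ep=\min\{1,\delta/(8a^2)\}$. This gives
\begin{align*}
Le^{-w}=e^{-w}\big(-Lw+Q(Dw)\big)
&\ge e^{-w}\big(\delta\cT+P(Dw)+Q(Dw)\big)\\
&\ge c\big(\cT+\cG|\nabla w|^2\big).
\end{align*}
The first bound in \eqref{d1} holds trivially with $L\nabla\ul$ on the left side. So at points where $\nabla w\ne0$, Kato's inequality $L|V|\ge-|LV|$ gives
\[
L|\nabla w|\ge-C(\cT+\cG|\nabla u|)\ge-C\big(\cT+\cG|\nabla w|^2\big).
\]
Hence, for a large uniform constant $N$, the function
\[
\psi=|\nabla w|-N(1-e^{-w})
\]
satisfies $L\psi>0$ wherever $\nabla w\ne0$. It vanishes on $\p X$, and $\psi\le0$ wherever $\nabla w=0$. It therefore has no positive maximum, and
\[
|\nabla w|\le N(1-e^{-w})\le Nw\le Na\,t(1-t).\qedhere
\]
\end{proof}

\subsection{$C^2$ estimates}

\subsubsection{Boundary estimates}

Divide the inequality of Proposition~\ref{c1} by $t(1-t)$ and let $t$ tend to $0$ or $1$. This gives $|\nabla w_t|\le C$, and so $|\nabla u_t|\le C$, on $\p X$. There $A_u$ equals $A_{u_0}$ or $A_{u_1}$, so it is bounded and $\sigma_k(A_u)\ge c$. Equation \eqref{GS} now gives $u_{tt}\le C$ on $\p X$.

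\subsubsection{Interior estimates}

\begin{prop}\label{c2}
We have $u_{tt}+|\nabla u_t|+|\nabla^2u|\le C$ on $X$.
\end{prop}

\begin{proof}
The bound $u_{tt}\le C$ follows from \eqref{d1}, \eqref{mp} and the boundary estimate. Put $\rho=|\nabla^2u|$. By \eqref{schur} we have $\tr B(R_u)>0$, so
\begin{equation}\label{mixed}
|\nabla u_t|^2<u_{tt}\,\sigma_1(A_u)\le C(1+\rho).
\end{equation}
From \eqref{d1} and $|\nabla u|\le C$ we get
\begin{equation}\label{gradsq}
L|\nabla u|^2=2\langle\nabla u,L\nabla u\rangle+2\sum_lQ(Du_l)\ge2\sum_lQ(Du_l)-C\cT .
\end{equation}
Add the trace of \eqref{d2} to this, and use \eqref{mixed} and then Lemma~\ref{key}. For a uniform constant $K\ge1$ and every $\ep\in[0,1]$ we obtain
\begin{align*}
L\big(\Delta u+|\nabla u|^2\big)&\ge2\sum_l(P+Q)(Du_l)-K(\cT+\cG\rho)\\
&\ge\cG\Big(\frac\ep2\rho^2-K\rho\Big)-\big(2\ep|\nabla u_t|^2+K\big)\cT .
\end{align*}
This is a pointwise inequality, so we may take $\ep=2K/(\rho+2K)$ at each point. Then $\frac\ep2\rho^2-K\rho\ge-2K^2$, and $\ep|\nabla u_t|^2\le C$ by \eqref{mixed}. Hence
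\[
L\big(\Delta u+|\nabla u|^2\big)\ge-C\cT ,
\]
and \eqref{mp} gives $\Delta u\le C$.

Thus $0<\sigma_1(A_u)\le C$, and the first inequality in \eqref{mixed} gives $|\nabla u_t|\le C$. If $k\ge2$, then $|A_u|^2=\sigma_1(A_u)^2-2\sigma_2(A_u)\le C$, which bounds $\nabla^2u$. For $k=1$ this last step is carried out in the Appendix.
\end{proof}

\subsection{The existence and uniqueness}\label{final}

We need Bony's maximum principle \cite{Bony} in the following form. Suppose that $\phi\in C^{1,1}$ has a local maximum at an interior point $z$, and that $E$ is a set of full measure. Then there are points $z_j\in E$ with $z_j\to z$ and $D^2\phi(z_j)\le o(1)I$. This is also Jensen's lemma \cite[Lemma~A.3]{CIL}, applied in coordinates to $\phi-|\cdot-z|^4$.

\begin{prop}\label{comparison}
Let $u,v\in C^{1,1}(X)$ both have the boundary values $u_0,u_1$. If $v$ is admissible and $F_k(R_v)\ge F_k(R_u)$ almost everywhere, then $v\le u$.
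\end{prop}

\begin{proof}
Take $a$ in \eqref{sub} so large that $R_{\ul}\in\cS$ and $\Phi(R_{\ul})\ge\Phi(R_v)+1$ almost everywhere. For $0<\theta<1$ let $v^\theta=(1-\theta)v+\theta\ul$. By \eqref{interp}, Lemma~\ref{qlemma} and \eqref{super}, $v^\theta$ is admissible and $\Phi(R_{v^\theta})\ge\Phi(R_v)+\theta$. Hence, on a set $E$ of full measure,
\[
R_{v^\theta}\in\overline{\cS},\qquad F_k(R_{v^\theta})\ge F_k(R_u)+\theta^{k+1}.
\]
Suppose that $v^\theta-u$ has a positive maximum, necessarily at an interior point $z$. Take $z_j\in E$ as above. Along a subsequence, $R_{v^\theta}(z_j)\to R'\in\overline{\cS}$ and $R_u(z_j)\to R''$. Since $\nabla v^\theta(z)=\nabla u(z)$, we have $R''\ge R'$. By \eqref{super},
\[
F_k(R'')\ge F_k(R')\ge F_k(R'')+\theta^{k+1},
\]
which is absurd. So $v^\theta\le u$, and we let $\theta\to0$.
\end{proof}

This proves uniqueness in both theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
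The estimates are Propositions~\ref{c0}, \ref{c1} and \ref{c2}. For existence, consider \eqref{GS} with right side $f_s=(1-s)F_k(R_{\ul})+sf$, where $0\le s\le1$. At $s=0$ it is solved by $\ul$. The operator $L$ is elliptic and has no term of order zero. By Schauder theory and the implicit function theorem, the set of $s$ for which there is a smooth solution with $R_u\in\cS$ is open.

The solutions are bounded in $C^2(X)$ uniformly in $s$. Since $f_s$ has a positive lower bound and $F_k=0$ on $\p\cS$, the matrices $R_u$ stay in a compact subset of $\cS$. The equations are therefore uniformly elliptic along the solutions, and they are concave in $D^2u$. For such equations with smooth data, the Evans--Krylov theorem and its boundary version turn a $C^2(X)$ bound into a $C^{2,\gamma}(X)$ bound for some $\gamma>0$; see \cite{CKNS} or \cite[Sections~17.4 and~17.8]{GT}. Schauder estimates then bound all higher derivatives. So the set of such $s$ is also closed, and it contains $1$.
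\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $0<s\le1$ let $u^s$ be the solution with $f=s$. The quantity \eqref{Kf} is at most $1$, so $\|u^s\|_{C^2(X)}\le C_2$. Along a sequence $s\to0$, the functions $u^s$ converge in $C^1$ to some $u\in C^{1,1}(X)$ with the same bounds, and $R_{u^s}\to R_u$ weakly in $L^2$. Since $\overline{\cS}$ is closed and convex, $u$ is admissible.

Let $z$ be an interior point at which $u$ is twice differentiable, and suppose that $R_u(z)\in\cS$. In coordinates, let $\phi$ be the second order Taylor polynomial of $u$ at $z$ minus $\ep|\cdot-z|^2$, with $\ep>0$ so small that $R_\phi(z)\in\cS$. Then $u-\phi$ has a strict local minimum at $z$. So $u^s-\phi$ has local minima at points $z_s\to z$, and $R_{u^s}\ge R_\phi$ at these points. This gives
\[
s\ge F_k(R_\phi(z_s))\longrightarrow F_k(R_\phi(z))>0,
\]
a contradiction. Hence $R_u\in\p\cS$, and so $F_k(R_u)=0$, almost everywhere.
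\end{proof}

\begin{rmk}\label{class}
The definition of an admissible solution printed in \cite[Section~3.4]{HXZ} asks only that $A_u\in\overline{\Gamma_k^+}$ and $u_{tt}\ge0$. The uniqueness proof there goes on to apply the concavity inequality for $\Phi$ to $R_u$, which presupposes $R_u\in\overline{\cS}$. This is why we use the latter condition.

For a solution, the two conditions agree at every point where $\sigma_k(A_u)>0$ or $\nabla u_t=0$. To see this, add $\ep$ to $r_{00}$ in the first case and $\ep I$ to $R$ in the second. In particular they always agree when $k=1$. For $k\ge2$ they are not equivalent pointwise. The matrix $R$ with $r=0$, $r_{00}=0$ and $x\ne0$ has $F_k(R)=0$, but $F_k(R+\operatorname{diag}(0,\ep I_n))<0$, so the concavity inequality fails for it.

If $\tilde u$ is a $C^{1,1}$ solution that satisfies only the printed conditions, Proposition~\ref{comparison} still shows that $\tilde u$ lies above the solution of Theorem~\ref{main2}. We do not prove the reverse inequality in that case. None of this affects Theorem~\ref{main}.
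\end{rmk}

\section{Appendix}

We complete the proof of Proposition~\ref{c2} for $k=1$. For Donaldson's closely related equation, a bound for the full Hessian is due to Chu \cite{Chu}. Since \eqref{Kf} controls $\Delta f$ but not $\nabla^2f$, we use Alexandrov's argument near a maximum point, in the manner of B\l ocki \cite{Blocki}.

We already know that $|\nabla u|$, $u_{tt}$, $|\nabla u_t|$ and $|\Delta u|$ are bounded. For $k=1$ we have $F_1(R)=r_{00}\tr r-|x|^2$, so
\[
2h\,Q(\tau,p)=\sigma_1(A_u)\tau^2-2\tau\langle\nabla u_t,p\rangle+u_{tt}|p|^2 .
\]
Since $\sigma_1(A_u)u_{tt}-|\nabla u_t|^2=h^2$ and $\sigma_1(A_u)+u_{tt}\le C$, it follows that
\begin{equation}\label{lower}
(\Phi^{\alpha\beta})\ge c\,h\,I .
\end{equation}
Also $Q(\tau,p)\ge\frac12Q(0,p)-Q(\tau,0)\ge\frac1{2n}\cG|p|^2-\cT\tau^2$. So \eqref{gradsq} gives $L|\nabla u|^2\ge\frac1n\cG\rho^2-C\cT$.

The function $\Psi(H)=\log\tr e^H$ on symmetric matrices is smooth, is convex \cite{Davis}, and dominates the largest eigenvalue. Its gradient is a positive matrix of trace one. Hence \eqref{d2} gives
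\[
L\Psi(\nabla^2u)\ge-|\nabla^2h|-C(\cT+\cG\rho).
\]
Put $\psi=\Psi(\nabla^2u)+|\nabla u|^2$ and $\kappa=|\nabla^2\log f|$. Since $|\nabla^2h|\le h\kappa+C$, we get
\begin{equation}\label{psi}
L\psi\ge-C\cT-h\kappa .
\end{equation}
Moreover $|\Delta\log f|\le C$. The Calder\'on--Zygmund inequality
\[
\|\nabla^2\phi\|_{L^{n+1}(M)}\le C\|\Delta\phi\|_{L^{n+1}(M)},
\]
applied on each time slice, gives $\int_X\kappa^{n+1}\le C$.

Let $\Lambda\ge1$ and $N>0$ be constants to be chosen, and let $z$ be a maximum point of $\psi-Nw$. Take product normal coordinates $y$ centered at $z$ on $U=\{|y|<d\}\cap X$, where $d>0$ is small and depends only on $(M,g)$. Suppose that
\begin{equation}\label{contra}
(\psi-Nw)(z)>\max_{\p X}\psi+\Lambda d^2 .
\end{equation}
Then $\chi=\psi-Nw-\Lambda|y|^2$ satisfies $\chi\le\chi(z)-\Lambda d^2$ on $\p U$. So for $|\xi|<\Lambda d$, the function $\chi-\xi\cdot y$ has an interior maximum in $U$. Thus the coordinate gradient $\p\chi$ maps the set
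\[
Z=\{|\p\chi|<\Lambda d,\ \p^2\chi\le0\}\subset U
\]
onto the ball of radius $\Lambda d$. On $Z$, the inequalities \eqref{lower}, \eqref{psi} and \eqref{barrier} give
\[
c\,h\,|\p^2\chi|\le-\Phi^{\alpha\beta}\p_\alpha\p_\beta\chi\le h\kappa+(C\Lambda-N\delta)\cT ,
\]
where $c$ and $C$ do not depend on $\Lambda$ or $N$. Take $N=C\Lambda/\delta$. The area formula then yields
\[
(\Lambda d)^{n+1}\le C\int_Z|\det\p^2\chi|\le C\int_X\kappa^{n+1}\le C .
\]
So \eqref{contra} is false for a large uniform $\Lambda$, and $\psi\le C$ on $X$. This bounds $\nabla^2u$ from above. Since $\Delta u\ge-C$, it bounds $|\nabla^2u|$. \qed

\end{document}
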